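\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Aspherical surface complements in four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

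\begin{document}

\begin{abstract}
Baykur recently answered a question of Hosokawa and Kawauchi by constructing orientable surfaces of every positive genus in the four-sphere with aspherical complement. We answer the same question in an arbitrary closed, connected, oriented, smooth four-manifold: every two-dimensional homology class is represented by connected surfaces with aspherical complement, of every large genus. We also treat non-orientable surfaces, and show that all but finitely many of them, including the Klein bottle, embed in the four-sphere with aspherical complement. The main step is local. We prove that the union of a closed braid and its axis, for instance the Hopf link, bounds a connected oriented surface in the four-ball whose complement is aspherical and has the link group as a subgroup of its fundamental group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

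The complement of a knot in $S^3$ is aspherical, that is, its universal cover is contractible~\cite{Pap}. In other $3$-manifolds this fails for some knots, but it can always be achieved by knotting further. By a theorem of Myers~\cite{Myers}, every free homotopy class of loops in a closed orientable $3$-manifold contains a knot with aspherical complement. Every such manifold is therefore obtained from an aspherical one by attaching a single solid torus.

In dimension four, examples are much harder to find. Fox~\cite[Problem 37]{Fox} asked about the asphericity of complements of $2$-spheres in $S^4$, and such a complement can only be aspherical if its group is infinite cyclic~\cite{DV}. In 1979, Hosokawa and Kawauchi~\cite[p.~245]{HK} asked whether an orientable surface of positive genus in $S^4$ can have aspherical complement. There are links of several tori and Klein bottles whose complement is even hyperbolic~\cite{IRT,Martelli}, but the question for connected surfaces was only settled very recently, by Baykur~\cite{Baykur}. He constructs a torus with aspherical complement, and obtains all positive genera by connected sums.

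This leaves open the same question in other four-manifolds, and for non-orientable surfaces. Baykur's construction rests on a description of $S^4$ as a quotient of a surgered product of surfaces. The complements that one usually meets elsewhere are far from aspherical: that of a smooth algebraic curve of degree at least two in $\C P^2$, for instance, has a non-trivial finite fundamental group. In this paper we show that, as in dimension three, neither the ambient manifold nor the homology class is an obstruction.

\medskip

All manifolds and embeddings are smooth. Our main result is the following (see Theorem~\ref{thm:main} below).

\begin{theorem}[Aspherical representatives of homology classes]\label{intro:main}
Let $M$ be a closed, connected, oriented $4$-manifold and let $\alpha\in H_2(M;\Z)$. For every sufficiently large $g$, the class $\alpha$ is represented by a closed, connected, oriented surface $F\subset M$ of genus $g$ such that $M\sm F$ is aspherical.
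\end{theorem}

In particular, every such $M$ is obtained from a compact aspherical manifold by attaching a single disc bundle over a surface. Write $N_h$ for the connected sum of $h$ projective planes. For these surfaces we prove (see Theorem~\ref{thm:nonor} below):

\begin{theorem}[Non-orientable surfaces in the four-sphere]\label{intro:nonor}
The surface $N_h$ embeds in $S^4$ with aspherical complement for every even $h\geq 2$ and for every sufficiently large odd $h$.
\end{theorem}

The even case is a short consequence of Baykur's theorem, whereas the odd case requires the whole of our construction. The projective plane has no such embedding, and we do not decide the finitely many other odd values of $h$ (see Remark~\ref{rem:rp2} and Question~\ref{q:odd}). Together, the two theorems give the next statement.

\begin{cor}[Almost all surfaces occur]\label{intro:cor}
Let $M$ be a closed, connected, oriented $4$-manifold. With finitely many exceptions, every closed connected surface embeds in $M$ with aspherical complement.
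\end{cor}

It is not hard to find \emph{singular} surfaces with aspherical complement. Following the idea behind Artin's good neighbourhoods~\cite{Artin}, one removes the singular fibres and a multisection from a fibration, and suitable fibrations exist on every closed oriented $4$-manifold by work of Etnyre and Fuller~\cite{EF} and Baykur~\cite{BaykurK}. The difficulty lies in removing the singular points. The usual smoothing of a double point identifies the meridians of the two branches, and all control of the complement is lost. We use the following result instead (see Theorem~\ref{thm:filling} below).

\begin{theorem}[Aspherical fillings of braided links]\label{intro:filling}
Let $L\subset S^3$ be the union of a non-empty closed braid and its axis, with arbitrary orientations. Then $L$ bounds a connected oriented surface $S\subset B^4$ such that $B^4\sm S$ is aspherical and $\pi_1(S^3\sm L)\to\pi_1(B^4\sm S)$ is injective.
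\end{theorem}

To prove it, we build a surface with a single singular point inside a neighbourhood of Baykur's torus. We begin with a local model whose boundary is a closed braid in an annulus. If this braid is a product of commutators, the model can be closed up by a bundle over a surface of large genus; commutators are used in a similar way in~\cite{EKKOS} to produce surface bundles from Lefschetz fibrations. In general there is an obstruction in the abelianization of the braid group. We remove it by adding torus links. Their components are orbits of a circle action, so that they can be cancelled along knotted arcs in the orbit space, and this cancellation changes the class of the braid.

\medskip

Section~\ref{sec:gluing} collects the gluing arguments and the three-dimensional input. Theorem~\ref{intro:filling} is proved in Section~\ref{sec:fillings}, and Theorem~\ref{intro:main} is deduced from it in Section~\ref{sec:four}. Section~\ref{sec:nonor} deals with non-orientable surfaces.

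\section{Gluing aspherical complements}\label{sec:gluing}

In Subsection~\ref{sub:split} we recall how asphericity and injectivity of fundamental groups behave under gluing. Subsection~\ref{sub:tangles} provides the knotted arcs that we need, and Subsection~\ref{sub:sing} explains how singular points will be removed. Corners are rounded without further mention.

\subsection{Splittings}\label{sub:split}

A space is \defn{aspherical} if each of its components is. A subspace is \defn{incompressible} if the inclusion of each of its components is injective on fundamental groups. The homotopy exact sequence gives two facts that we use repeatedly. A fibre bundle with aspherical base and fibre is aspherical. A sub-bundle of it whose base and fibre are incompressible is incompressible.

Let $W$ be a connected manifold and let $Z\subset W$ be a two-sided, properly embedded hypersurface. The \defn{pieces} of $W$ are the components of the manifold obtained by cutting along $Z$. We say that $Z$ is a \defn{splitting} if the resulting copies of $Z$ are incompressible in the pieces. A path in a piece with both ends on these copies is \defn{essential} if it cannot be homotoped into them within the piece, keeping its ends fixed.

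\begin{lemma}\label{lem:split}
Let $Z$ be a splitting of $W$.
\begin{enumerate}
\item The pieces are incompressible in $W$. If $Z$ and the pieces are aspherical, then so is $W$.
\item Suppose that $W=W'\cup W''$, where $W'$ and $W''$ are unions of pieces with $W'\cap W''=Z$. An essential path in $W'$ is not homotopic in $W$, with fixed ends, to a path in $W''$.
\item Let $Y\subset W$ be a connected submanifold transverse to $Z$, cut into pieces by $Y\cap Z$. Suppose that the pieces of $Y$ are incompressible in $W$, and that every essential path in a piece of $Y$ is essential in the corresponding piece of $W$. Then $Y$ is incompressible.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point is standard, and so is the fact that the graph dual to the preimage of $Z$ in the universal cover of $W$ is a tree (see~\cite{SW} or~\cite[Theorem 1B.11]{Hatcher}). The lifts of the pieces are simply connected. A lift of an essential path therefore joins two distinct components of the preimage of $Z$, that is, two distinct edges at a vertex of the tree. Two vertices of a tree cannot share two edges, which proves the second point.

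For the third, take a homotopically non-trivial loop in $Y$, and homotope it freely in $Y$ so that it crosses $Y\cap Z$ as few times as possible. If it lies in a piece, it is non-trivial in $W$ by assumption. Otherwise it is a cyclic concatenation of paths which are essential in $Y$, hence in $W$. Its lift then follows a path without backtracking in the tree, and does not close up.
\end{proof}

\subsection{Knotted arcs}\label{sub:tangles}

Recall that a compact, orientable, irreducible $3$-manifold with non-empty boundary is aspherical. We only need a part of Myers's theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Myers}}]\label{thm:myers}
Let $t$ be a non-empty, compact, properly embedded $1$-manifold in a compact, connected, orientable $3$-manifold. Suppose that $t$ meets every spherical boundary component in at least two points. Then $t$ is homotopic, with fixed ends, to a $1$-manifold whose exterior is irreducible and has incompressible boundary.
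\end{theorem}

\begin{cor}\label{cor:tangle}
Given a non-empty finite subset of $\partial B^3$ divided into pairs, there is a union $t$ of disjoint arcs joining these pairs such that $B^3\sm t$ is aspherical and $\partial B^3\sm t$ is incompressible in it.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:myers}. The boundary of the exterior of $t$ is obtained from a sphere with holes by attaching annuli, so the sphere with holes is incompressible in it.
\end{proof}

In this situation, if $\Omega\subset\partial B^3$ is a disc whose boundary misses $t$ and whose complement contains an end of $t$, then $\Omega\sm t$ is incompressible as well.

\subsection{Singular surfaces and fillings}\label{sub:sing}

A \defn{braided link} is the union $L(\beta)\subset S^3$ of the closure of a braid $\beta$ on $n\geq1$ strands and its axis. Its complement deformation retracts onto the complement of the closed braid in a solid torus. This is a bundle over the circle, and it is aspherical. The trivial braid on one strand gives the Hopf link.

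A \defn{singular surface} $F$ in a $4$-manifold $M$ is a compact subset which is a properly embedded surface away from finitely many interior points. Each such point $x$ is required to have a ball neighbourhood $B$ with
\[
(B\sm\{x\},\,F\cap B\sm\{x\})\cong(S^3,L)\times(0,1],
\]
where $L$ is a braided link, called the \defn{link} of $x$. We write $F^\circ$ for the complement of the singular points in $F$. An orientation of $F$ is an orientation of $F^\circ$.

\begin{definition}
A singular surface $F\subset M$ is \defn{admissible} if $M\sm F$ is aspherical and $\partial B\sm F$ is incompressible in it for each of the balls $B$ above. A \defn{filling} of a braided link $L$ is a compact, connected, properly embedded surface $S\subset B^4$ with boundary $L$ such that $B^4\sm S$ is aspherical and $S^3\sm L$ is incompressible in it. An \defn{oriented filling} of an oriented link is a filling with an orientation inducing that of the link.
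\end{definition}

By reflecting $B^4$ we see that a link has a filling, or an oriented filling, if and only if its mirror image has one. Mirror images will therefore play no role.

\begin{lemma}\label{lem:resolve}
\leavevmode
\begin{enumerate}
\item If the cone at a singular point of an admissible surface is replaced by a filling of its link, the resulting surface is admissible.
\item If an admissible surface $F\subset S^4$ has exactly one singular point and $F^\circ$ is connected, then the link of this point has a filling with interior diffeomorphic to $F^\circ$.
\item Let $F\subset M$ and $F'\subset S^4$ be closed, connected, non-singular surfaces with aspherical complements. Suppose that the meridian of $F$ is non-trivial in $\pi_1(M\sm F)$. Then $F\#F'\subset M$ has aspherical complement and non-trivial meridian.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting the interior of $B$ does not change the homotopy type of $M\sm F$. The first point then follows from Lemma~\ref{lem:split}(1), and the second from the fact that $S^4\sm\Int B$ is a ball. In the third, the two complements are glued along the complement of an unknot in $S^3$, which is homotopy equivalent to a meridian. The meridian of $F'$ is non-zero in homology modulo $2$. The fundamental group of an aspherical manifold is torsion-free, so both meridians have infinite order, and Lemma~\ref{lem:split}(1) applies again.
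\end{proof}

\section{Fillings of braided links}\label{sec:fillings}

We now prove Theorem~\ref{intro:filling}. In Subsection~\ref{sub:tiles} we introduce certain singular surfaces with boundary in $T^2\times D^2$, which we call tiles. We make the boundary of their complement incompressible in Subsection~\ref{sub:collar}. In Subsection~\ref{sub:close} we close a tile up in $S^4$, provided that five winding numbers vanish, and in Subsection~\ref{sub:adjust} we arrange for them to vanish.

\subsection{Tiles}\label{sub:tiles}

Let $S^1=\R/\Z$, and let $(\theta,\varphi)$ be the coordinates on $T^2=S^1\times S^1$. Let $A$ be the annulus $S^1\times[-1,1]$, let $o=(0,0)\in A$, and let $D\subset A$ be a small round disc centred at $o$. Thus $P=A\sm\Int D$ is a pair of pants. For $s\in\Z$ we have a diffeomorphism
\begin{equation}\label{eq:slope}
T^2\times[-1,1]\longrightarrow S^1\times A,\qquad(\theta,\varphi,u)\longmapsto\bigl(\theta,(\varphi-s\theta,u)\bigr).
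\end{equation}
A \defn{layer of slope $s$} is a link in $T^2\times[-1,1]$ which corresponds under~\eqref{eq:slope} to a non-empty closed braid in $S^1\times\Int D$. The torus $S^1\times\partial D$ is a splitting of the complement of a layer, the pieces being $S^1\times P$ and the complement of the closed braid in $S^1\times D$.

\begin{definition}\label{def:tile}
Let $\Delta$ be a disc. A \defn{tile} is an admissible singular surface $\Phi\subset T^2\times\Delta$ with the following properties.
\begin{enumerate}
\item There are disjoint arcs $I_1,\dots,I_m\subset\partial\Delta$, with $m\geq2$, such that $\partial\Phi$ is a union of layers $L_i\subset T^2\times I_i$.
\item Each $(T^2\times I_i)\sm L_i$ is incompressible in $(T^2\times\Delta)\sm\Phi$.
\item Every component of $\Phi^\circ$ meets $\partial\Phi$.
\end{enumerate}
\end{definition}

The \defn{sum} of two tiles is obtained by gluing their discs along boundary arcs disjoint from the $I_i$. It is again a tile by Lemma~\ref{lem:split}(1), since the torus $T^2$ is incompressible even in $T^2\times\Delta$. Our tiles will be sums of the following examples.

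\begin{example}[Cone tiles]\label{ex:cone}
Let $\beta$ be a braid on $n$ strands and let $\Delta=[-1,1]^2$, with coordinates $(u,v)$. Identify $T^2\times\Delta$ with $A\times A$ by
\[
(\theta,\varphi,u,v)\longmapsto\bigl((\varphi,u),(\varphi-\theta,v)\bigr),
\]
and regard the second factor as a base. Choose a smooth map from $A\sm\{o\}$ to the space of $n$-point subsets of $\Int D$ which is constant on one boundary circle and has monodromy $\beta$ around $o$. We require the configurations to shrink linearly to $o$ along the rays ending at $o$. Let $\Gamma(\beta)$ be the union of the graph of this map and the fibre $A\times\{o\}$. It has a single singular point $(o,o)$, with link $L(\beta)$, and every orientation of this link is induced by an orientation of $\Gamma(\beta)$.

Over each of the sides $u=\pm1$, the boundary is a layer of slope $1$ with one strand. After shrinking all the configurations by a small constant factor, the boundary curves over the sides $v=\pm1$ are transverse to the levels of $\theta$, so they form two layers of slope $0$. One of these is a trivial braid, and the permutation of the other has the same cycle type as that of $\beta$.

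The complement of $\Gamma(\beta)$ is a bundle over $A\sm\{o\}$ whose fibre is an annulus with $n$ punctures. Its parts over $v=\pm1$ are the restrictions of this bundle to the boundary circles of the base. Its parts over $u=\pm1$ are the sub-bundles whose fibres are the boundary circles of $A$. The complement of the link of $(o,o)$ deformation retracts onto the sub-bundle over a small circle around $o$ whose fibre is the punctured disc $D$. All these are incompressible, so $\Gamma(\beta)$ is a tile.
\end{example}

\begin{lemma}\label{lem:band}
Let $\Psi\subset S^1\times\Int D\times[0,1]$ be a surface without closed components which joins two non-empty closed braids. Suppose that its complement in $S^1\times D\times[0,1]$ is aspherical and that both ends of this complement are incompressible. Then for every $s$, the identification~\eqref{eq:slope} turns $\Psi$ into a tile over $\Delta=[-1,1]\times[0,1]$, with two layers of slope $s$.
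\end{lemma}

\begin{proof}
Let $G$ be the fundamental group of the complement in the statement, and let $H\leq G$ be that of one of its ends. The group $\Z^2$ of the torus $S^1\times\partial D$ injects in $H$, hence in $G$. By Lemma~\ref{lem:split}(1), the complement of $\Psi$ in $T^2\times\Delta$ is aspherical, with group $\pi_1(S^1\times P)*_{\Z^2}G$. The complement of the layer has group $\pi_1(S^1\times P)*_{\Z^2}H$, which injects in it by the normal form theorem for amalgamated products.
\end{proof}

\begin{example}[The plain tile]
The annulus $\Psi=S^1\times\{o\}\times[0,1]$, with slope $s=-1$, gives a tile $\Pi$.
\end{example}

Let $r_a$ be the rotation of $D\times[0,1]$ by the angle $2\pi a$ about $\{o\}\times[0,1]$. For a union of arcs $t\subset D\times[0,1]$ with $r_a(t)=t$, set
\begin{equation}\label{eq:spin}
\Psi_a(t)=\{(\theta,r_{a\theta}(x))\mid 0\leq\theta\leq1,\ x\in t\}\subset S^1\times D\times[0,1].
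\end{equation}
The complement of $\Psi_a(t)$ is a bundle over the circle with fibre $(D\times[0,1])\sm t$. Lemma~\ref{lem:band} thus applies as soon as $t$ meets both ends, this fibre is aspherical, and its two ends are incompressible.

\begin{example}[Twist tiles]\label{ex:twist}
Let $p,q\geq0$ with $p+q\geq1$, and let $\varepsilon=\pm1$. Use Corollary~\ref{cor:tangle} to choose $t\subset D\times[0,1]$ with $p+q$ arcs joining the bottom to the top and one arc having both ends on the top. We denote by $\Theta_\varepsilon(p,q)$ the tile of slope $0$ given by $\Psi_\varepsilon(t)$. It is a union of annuli, and its layers are the closures of full twists on $p+q$ and on $p+q+2$ strands. We orient it so that, among the $p+q$ annuli joining the two layers, exactly $p$ have their top boundary oriented in the direction of increasing $\theta$. The remaining annulus is oriented arbitrarily.
\end{example}

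\subsection{Knotting the collar}\label{sub:collar}

Definition~\ref{def:tile} only concerns one layer at a time, and the whole boundary of the complement of a tile is usually compressible. This can be repaired in a collar.

\begin{prop}\label{prop:collar}
Every tile $\Phi$ can be re-embedded near its boundary, without changing $\partial\Phi$, so that it remains admissible and $Y=(T^2\times\partial\Delta)\sm\partial\Phi$ becomes incompressible in its complement.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:myers}, there is an embedding $\kappa\colon D\times[0,1]\to A\times[0,1]$, equal to the inclusion near both ends, whose exterior $E$ is irreducible with incompressible boundary. The surface $\partial E$ has genus two. It is the union of the pair of pants $P_1=P\times\{1\}$ and of a second pair of pants $P_0$, made of $P\times\{0\}$ and three lateral annuli.

Attach a collar $T^2\times\partial\Delta\times[0,1]$ to $T^2\times\Delta$ along the level $0$. Identify its part over $I_i$ with $S^1\times A\times[0,1]$, using the slope of $L_i$, and extend $\Phi$ there by the image of $L_i\times[0,1]$ under $\mathrm{id}\times\kappa$. Let $W_0$ be the old complement and $W$ the new one. The boundary of $W$ is again a copy of $Y$.

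Let $Y'\subset Y$ be the union of the \emph{gaps}, which are the copies of $T^2\times[0,1]$ lying between consecutive layers, and of the braid complements $(S^1\times D)\sm L_i$. Then $W$ is obtained from
\[
W_1=W_0\cup(Y'\times[0,1])
\]
by attaching $m$ disjoint copies of $S^1\times E$, each along its subspace $S^1\times P_0$. The space $W_1$ deformation retracts onto $W_0$, and the retraction takes the $i$-th copy of $S^1\times P_0$ by a homotopy equivalence onto $S^1\times P\subset(T^2\times I_i)\sm L_i$. Hence the copies of $S^1\times P_0$ form a splitting of $W$. By Lemma~\ref{lem:split}(1), the space $W$ is aspherical and $W_0$ is incompressible in it, so the new surface is admissible.

This splitting cuts $Y$ into the gaps, the braid complements and $m$ copies of $S^1\times P_1$, all of which are incompressible in $W$. By Lemma~\ref{lem:split}(3), it remains to check that an essential path in one of them stays essential.

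In a gap, an essential path joins the two boundary tori. These lie in different copies of $S^1\times P_0$, because $m\geq2$.

Consider an essential path in the $i$-th braid complement, and suppose that it is homotopic in $W_1$ to a path in $S^1\times P_0$. After retracting onto $W_0$, both paths lie in $(T^2\times I_i)\sm L_i$. This space is incompressible in $W_0$, so they are homotopic within it. This contradicts Lemma~\ref{lem:split}(2) for the splitting along $S^1\times\partial D$.

Finally, suppose that an essential path in $S^1\times P_1$ is homotopic in $S^1\times E$ to a path in $S^1\times P_0$. Since $\partial E$ is incompressible, the two paths are homotopic in $S^1\times\partial E$, which again contradicts Lemma~\ref{lem:split}(2).
\end{proof}

\subsection{Closing up a tile}\label{sub:close}

Let $\Phi$ be a tile, and fix an arc $I\subset\partial\Delta$ containing all the $I_i$ in its interior. Identify $S^1\times\Int I$ with $\C^*$ so that $2\pi\varphi$ is the argument and the modulus increases along $I$. Then $\partial\Phi$ is a loop of finite subsets of $\C^*$, parametrized by $\theta$. When we add a summand to a tile, we always place its layers at larger moduli than the existing ones.

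If $\Phi$ is oriented, we colour a strand of $\partial\Phi$ by $+$ or $-$ according to whether the boundary orientation agrees with that of $\theta$ or not. If $\Phi$ is considered without orientation, all strands are coloured by $+$. Let $f_+$ and $f_-$ be the monic polynomials whose roots are the points of the respective colours. We define
\[
w(\Phi)=(a_+,a_-,d_+,d_-,r)\in\Z^5
\]
to be the list of the winding numbers of
\begin{equation}\label{eq:five}
f_+(0),\qquad f_-(0),\qquad\disc f_+,\qquad\disc f_-,\qquad\res(f_+,f_-).
\end{equation}
Thus $a_\pm$ is the sum of the slopes of the strands of colour $\pm$. The number $d_\pm$ is even if and only if the strands of colour $\pm$ undergo an even permutation.

The space $\mathcal C$ of coloured configurations in $\C^*$, with given numbers of points of each colour, is the complement of the zero sets of the functions~\eqref{eq:five} in the affine space of pairs of monic polynomials. Each of these zero sets is empty or an irreducible hypersurface. The first homology group of such a complement is freely generated by the meridians of the hypersurfaces. It follows that $w(\Phi)=0$ if and only if $\partial\Phi$ is a product of commutators in $\pi_1(\mathcal C)$.

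The ambient space for our construction is provided by Baykur's torus.

\begin{theorem}[{\cite[Theorem 1.1]{Baykur}}]\label{thm:baykur}
There is a smoothly embedded torus in the standard $S^4$ whose exterior $X$ is aspherical and has incompressible boundary.
\end{theorem}

The normal bundle of this torus is trivial, so we may write
\begin{equation}\label{eq:s4}
S^4=X\cup(V\times S^1),
\end{equation}
where $V$ is a solid torus.

\begin{prop}\label{prop:close}
Let $\Phi$ be a sum of tiles, one of which is $\Pi$, and suppose that $w(\Phi)=0$. Then there is an admissible surface $F\subset S^4$, with the same singular points as $\Phi$, such that $F^\circ$ is connected. If $\Phi$ is oriented, its orientation extends to $F$. If $\partial\Phi$ has $N$ strands, then
\[
\chi(F^\circ)\equiv\chi(\Phi^\circ)+N\pmod 2.
\]
\end{prop}

\begin{proof}
Write $\partial\Phi$ as a product of $g$ commutators in $\pi_1(\mathcal C)$. Let $J\subset V$ be the Whitehead curve, with a local knot of genus $g+1$ tied in it. Its exterior $E_J$ is the exterior of a non-split two-component link in $S^3$, so it is irreducible with incompressible boundary. The knot $J$ is null-homologous in $V$. Let $Q\subset E_J$ be a connected Seifert surface for it of minimal genus. By the loop theorem $Q$ is incompressible. Its genus is at least $g+1$, since $J$ has genus $g+1$ when $V$ is embedded in $S^3$ in the standard way.

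Identify a tubular neighbourhood of $J$ with $S^1\times\Delta$ so that a product neighbourhood $Q\times I$ of $Q$ meets it in $S^1\times I$. The product of this tubular neighbourhood with the circle factor in~\eqref{eq:s4} is a copy of $T^2\times\Delta$ in $S^4$. We place $\Phi$ in it, re-embedded as in Proposition~\ref{prop:collar}, and denote its complement by $W$.

The loop $\partial\Phi$ extends to a smooth map $Q\to\mathcal C$. Only $g$ handles of $Q$ are needed for this. On a further handle we send one generator to a braid which permutes the points of each colour cyclically, and the other generator to the identity. The graph of the resulting map is a surface $\widetilde Q\subset Q\times I\times S^1$ with boundary $\partial\Phi$. It is an $N$-sheeted cover of $Q$, with one component for each colour that occurs. Set $F=\Phi\cup\widetilde Q$. If $\Phi$ is oriented, the two components of $\widetilde Q$ can be oriented compatibly with it, and they are joined by the annulus $\Pi$. In all cases $F^\circ$ is connected, by Definition~\ref{def:tile}(3). The congruence holds because $\chi(Q)$ is odd.

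It remains to prove that $F$ is admissible. Let $W'$ be the part of $S^4\sm F$ lying outside $T^2\times\Int\Delta$, so that $S^4\sm F=W\cup_YW'$. Cutting $W'$ along $Q\times\partial I\times S^1$ gives two pieces,
\[
R=(Q\times I\times S^1)\sm\widetilde Q\qquad\text{and}\qquad X'=X\cup(E'\times S^1),
\]
where $E'$ is $E_J$ cut along $Q$. The manifold $E'$ is irreducible, and $\partial V$ and the two copies of $Q$ are incompressible in it. By Theorem~\ref{thm:baykur} and Lemma~\ref{lem:split}(1), the piece $X'$ is aspherical and the two copies of $Q\times S^1$ are incompressible in it. The piece $R$ is a bundle over $Q$ whose fibre is a punctured annulus, and the two copies of $Q\times S^1$ are the sub-bundles given by the boundary circles of the fibre. We therefore have a splitting, and $W'$ is aspherical.

We claim that $Y$ is incompressible in $W'$, and use Lemma~\ref{lem:split}(3). The piece $Y\cap X'$ is the product of $\partial Q\times S^1$ with an interval. It is incompressible, and its essential paths join the two different copies of $Q\times S^1$. The piece $Y\cap R$ is the restriction of the bundle $R$ to $\partial Q$, so it is incompressible too. Suppose that a path in $Y\cap R$ is inessential in $R$. Its ends lie on the same boundary torus, and after sliding one end along this torus we may assume that it is a loop. This loop is homotopic in $R$ to a loop in $Q\times S^1$, and its projection to $Q$ lies in $\pi_1(\partial Q)$. It is thus homotopic in $R$, and hence in $Y\cap R$, to a loop in $\partial Q\times S^1$. The path is therefore inessential in $Y\cap R$, which proves the claim.

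By the claim and Proposition~\ref{prop:collar}, the hypersurface $Y$ is a splitting of $S^4\sm F$. It is aspherical, being a bundle over the circle whose fibre is a punctured torus. Lemma~\ref{lem:split}(1) shows that $F$ is admissible.
\end{proof}

\subsection{Adjusting the winding numbers}\label{sub:adjust}

We first compute the effect of a twist tile.

\begin{lemma}\label{lem:adjust}
Let $\Phi$ be an oriented tile with $a_+=a_-=0$ and with $d_+$ and $d_-$ even. Then one can add twist tiles to $\Phi$ so that $w$ becomes zero.
\end{lemma}

\begin{proof}
Add $\Theta_\varepsilon(p,q)$ to $\Phi$. Its strands have slope $0$, so $a_+$ and $a_-$ do not change. If $z$ is a point of a new layer and $z'$ is a point of a layer of smaller modulus, then $z-z'=z(1-z'/z)$. Here $z$ stays in a small disc not containing $0$, and $|z'/z|<1$. Such pairs thus contribute nothing to $d_+$, $d_-$ or $r$, and only the pairs lying within one of the two new layers count.

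An oriented annulus induces opposite directions on its two boundary circles. The top layer therefore has $p+1$ strands of colour $+$ and $q+1$ strands of colour $-$, while the bottom layer has $q$ strands of colour $+$ and $p$ strands of colour $-$. The coordinate $u$ runs in opposite directions along $\partial\Delta$ at the two ends of the rectangle $[-1,1]\times[0,1]$. Seen in $\C^*$, the two layers are therefore full twists of opposite signs. As $\varepsilon$ takes its two values, the triple $(d_+,d_-,r)$ changes by
\[
\pm\bigl(p(p+1)-q(q-1),\ q(q+1)-p(p-1),\ (p+1)(q+1)-pq\bigr).
\]
For $(p,q)=(1,0)$, $(0,1)$ and $(1,1)$ we obtain $\pm(2,0,2)$, $\pm(0,2,2)$ and $\pm(2,2,3)$. These vectors generate $2\Z\times2\Z\times\Z$.
\end{proof}

\begin{theorem}[Aspherical fillings of braided links]\label{thm:filling}
Every braided link, with any orientation, has an oriented filling.
\end{theorem}

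\begin{proof}
Orient $\Gamma(\beta)$ so as to induce the given orientation of $L(\beta)$, and orient $\Pi$ arbitrarily. The tile $\Gamma(\beta)$ has one strand of slope $1$ of each colour, and $\Pi$ has one strand of slope $-1$ of each colour. All other strands have slope $0$. Hence their sum $\Phi(\beta)$ has $a_+=a_-=0$.

Suppose first that $\beta$ is a pure braid. Then $d_+$ and $d_-$ are even. By Lemma~\ref{lem:adjust} and Proposition~\ref{prop:close}, there is an oriented admissible surface $F\subset S^4$ with $F^\circ$ connected and with one singular point, whose link is $L(\beta)$. Lemma~\ref{lem:resolve}(2) gives the filling.

Next, consider the link at the origin of the curve $xy(y-x^2)=0$ in $\C^2$. If we take the branch $x=0$ as the axis, the other branches form the braid with strands $y=0$ and $y=x^2$, which is $\sigma_1^4$ in terms of the standard generators. If we take the branch $y=0$ as the axis, the strands are $x=0$ and $x=\pm\sqrt y$, and they form the braid $\delta=\sigma_1\sigma_2\sigma_1$. Thus $L(\delta)=L(\sigma_1^4)$. Since $\sigma_1^4$ is pure, the link $L(\delta)$ has an oriented filling for each of its orientations.

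Now let $\beta$ be arbitrary. The permutation of $\delta$ is a transposition, and by choosing the orientation of $\Phi(\delta)$ we can give either colour to the two exchanged strands. Adding at most two copies of $\Phi(\delta)$ to $\Phi(\beta)$, we can therefore make $d_+$ and $d_-$ even while keeping $a_+=a_-=0$. Lemma~\ref{lem:adjust} and Proposition~\ref{prop:close} give an oriented admissible surface in $S^4$ with one singular point of link $L(\beta)$ and at most two others, of link $L(\delta)$. We remove the latter by Lemma~\ref{lem:resolve}(1), using oriented fillings, and conclude by Lemma~\ref{lem:resolve}(2).
\end{proof}

\section{Surfaces in closed four-manifolds}\label{sec:four}

Throughout this section, $M$ is a closed, connected, oriented $4$-manifold and $\alpha\in H_2(M;\Z)$. We represent $\alpha$ by a multisection of a singular fibration, add fibres to make it admissible, and then apply Theorem~\ref{thm:filling}.

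\subsection{Lefschetz fibrations and multisections}

We use the following refinement of a construction of Etnyre and Fuller~\cite{EF}.

\begin{theorem}[{\cite[Theorem 5.1]{BaykurK}}]
There is a decomposition $M=M_+\cup M_-$ into two compact submanifolds with common boundary, such that $M_+$ and $-M_-$ carry Lefschetz fibrations over the disc inducing the same open book on this boundary. Their regular fibre $\Sigma$ is a compact connected surface with non-empty boundary, and every vanishing cycle is non-zero in $H_1(\Sigma;\Z)$.
\end{theorem}

Gluing the two fibrations along the pages only, we obtain a decomposition
\begin{equation}\label{eq:M}
M=M'\cup(\partial\Sigma\times B^3)
\end{equation}
and a map $f\colon M'\to S^2$ with regular fibre $\Sigma$. Near each critical point, $f$ has the form $(x,y)\mapsto xy$ in complex coordinates, which need not respect the orientation. We may assume that the critical values are distinct. Near $\partial M'=\partial\Sigma\times S^2$, the map $f$ is the projection from the product of a collar of $\partial\Sigma$ with $S^2$. An interior point $x$ of this collar defines a \defn{constant section} $\{x\}\times S^2$, which is null-homologous in $M$.

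\begin{prop}\label{prop:multi}
The class $\alpha$ is represented by a closed, oriented, immersed surface $G\subset\Int M'$ which is a branched cover of $S^2$ of some degree $n\geq2$. It avoids the critical points of $f$ and is transverse to the fibres, except at finitely many points near which it has the equation $y^2=z$, where $z$ is a coordinate on the base. Its multiple points are transverse double points, at which both branches are transverse to the fibre.
\end{prop}

\begin{proof}
Let $D_0\subset S^2$ be a small disc of regular values and write $M_0=f^{-1}(D_0)=\Sigma\times D_0$. Join $D_0$ to the critical values by disjoint arcs, and let $U_i$ be a thin disc neighbourhood of the union of $D_0$ and the $i$-th arc. The group $H_2(f^{-1}(U_i),M_0)$ is infinite cyclic, generated by a thimble $e_i$. The boundary of $e_i$ is the vanishing cycle $c_i$, so an element of this group is determined by its boundary in $H_1(\Sigma)$.

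The fibration is trivial over the disc complementary to the union of the $U_i$. Hence the $e_i$ and a constant section generate $H_2(M',M_0)$. The group $H_2(M')$ injects in this group since $H_2(\Sigma)=0$, and it surjects onto $H_2(M)$ by general position. So $\alpha$ is the image of a class of the form $\sum m_ie_i$, where $\sum m_i[c_i]=0$ in $H_1(\Sigma)$.

We claim that each of $e_i$ and $-e_i$ is, modulo constant sections, the class of a section of $f$ over $S^2\sm\Int D_0$. The curve $c_i$ is simple and not null-homologous. Either it does not separate $\Sigma$, or both its sides meet $\partial\Sigma$. In both cases there is a path $\gamma$, joining two points $x$ and $x'$ of the collar, which crosses $c_i$ once. Let $D_i\subset\Int U_i$ be a small disc around the critical value, and let $b$ be an arc from $\partial U_i$ to $\partial D_i$ which misses $D_0$. Define a section to be $x$ outside $U_i$, to be $x'$ over $D_i$, and to follow $\gamma$ over $b$. Cutting $U_i\sm\Int D_i$ along $b$ gives a disc containing $D_0$ over which $f$ is trivial, and the two sides of the cut are identified by a Dehn twist $\tau$ along $c_i$. Over the boundary of this disc the section describes the loop $\gamma\cdot\tau(\gamma)^{-1}$, of class $\pm[c_i]$. Extend it by the same loop over the annulus between this boundary and $\partial D_0$. The section obtained differs from the constant section $x$ by an element of $H_2(f^{-1}(U_i),M_0)$ with boundary $\pm[c_i]$, that is, by $\pm e_i$. Reversing $\gamma$ changes the sign, which proves the claim.

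For each $i$, take $|m_i|$ such sections with the sign of $m_i$. Add two constant sections, and let $n$ be the total number of sections. After a small perturbation they are smooth and in general position, with no intersections over $\partial D_0$ or over the critical values. Their boundaries define a loop in the complex manifold $\Sym^n(\Int\Sigma)$, where we have fixed a complex structure on $\Sigma$. For $n\geq2$ the fundamental group of this manifold is $H_1(\Sigma)$, and the class of the loop is $\sum m_i[c_i]=0$. Extend the loop to a smooth map on $D_0$, transverse to all strata of the discriminant. It meets the discriminant at finitely many points, at each of which exactly two of the $n$ points collide, with local equation $y^2=z$. Let $G$ be the union of the graph of this map and the $n$ sections, oriented by its projection to $S^2$. Its class in $H_2(M',M_0)$ is $\sum m_ie_i$ modulo constant sections, so $G$ represents $\alpha$ in $M$.
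\end{proof}

\subsection{Adding fibres}

We can now prove Theorem~\ref{intro:main}, with a complement on meridians which allows connected sums.

\begin{theorem}[Aspherical representatives of homology classes]\label{thm:main}
For every sufficiently large $g$, the class $\alpha$ is represented by a closed, connected, oriented surface of genus $g$ whose complement is aspherical and whose meridian is non-trivial.
\end{theorem}

\begin{proof}
Let $G$ be as in Proposition~\ref{prop:multi}. Choose a finite set $\Lambda\subset S^2$ of even cardinality at least $4$ which contains the critical values of $f$ and the images of the branch points and double points of $G$. Let $t\subset B^3$ be given by Corollary~\ref{cor:tangle}, for some division of $\Lambda$ into pairs. Using~\eqref{eq:M}, set
\[
F_0=G\cup f^{-1}(\Lambda)\cup(\partial\Sigma\times t).
\]
The singular points of $F_0$ are the critical points of $f$ and the points of $G\cap f^{-1}(\Lambda)$. Their links are $L(\sigma_1^{\pm1})$ at the branch points of $G$, $L(\sigma_1^{\pm2})$ at its double points, and Hopf links at all other points. The set $F_0$ is connected, since the fibres are connected and each of them meets every component of $G$.

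Orient the fibres over the two ends of each arc of $t$ in opposite ways. These orientations extend over the annuli $\partial\Sigma\times t$. An arc of $t$ is homotopic to an arc $a\subset S^2$, so the cycle formed by the corresponding fibres and annuli is homologous to the boundary of $f^{-1}(a)$. Hence $F_0$ represents $\alpha$.

We check that $F_0$ is admissible. The space $M'\sm F_0$ is a bundle over $S^2\sm\Lambda$ whose fibre is $\Sigma$ with $n$ punctures, so it is aspherical. The hypersurface $\partial\Sigma\times(S^2\sm\Lambda)$ is incompressible in it, because the boundary circles of the punctured fibre are essential. By the choice of $t$, this hypersurface is also incompressible in the aspherical space $\partial\Sigma\times(B^3\sm t)$. By Lemma~\ref{lem:split}(1), the space $M\sm F_0$ is aspherical and $M'\sm F_0$ is incompressible in it. Up to homotopy, the complement of the link of a singular point is a sub-bundle of $M'\sm F_0$ over a small circle around a point of $\Lambda$. Its fibre is a vanishing cycle or a disc with one or two punctures. Both are incompressible in the punctured fibre, so $F_0$ is admissible.

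Replace the cone at each singular point by an oriented filling, given by Theorem~\ref{thm:filling}. The result is a connected, oriented, embedded surface. It represents $\alpha$, since the changes take place in balls, and its complement is aspherical by Lemma~\ref{lem:resolve}(1). Its meridian is non-trivial, because it is non-trivial in the complement of any of the links. Finally, by Lemma~\ref{lem:resolve}(3), we can raise the genus by one as often as we like, by taking connected sums with the torus of Theorem~\ref{thm:baykur}.
\end{proof}

\section{Non-orientable surfaces}\label{sec:nonor}

To reach surfaces of odd Euler characteristic we need one more kind of tile, in which the full twists of Example~\ref{ex:twist} are replaced by half twists.

\begin{lemma}\label{lem:symmetric}
For every $k\geq1$ there is a union $t_k$ of $2k+1$ disjoint arcs in $D\times[0,1]$, invariant under the half-turn $r_{1/2}$, with $2k$ ends on the bottom and $2k+2$ ends on the top, whose complement is aspherical and has incompressible ends.
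\end{lemma}

\begin{proof}
A diameter of $D$ divides $D\times[0,1]$ into two balls $H$ and $r_{1/2}(H)$, which meet along a disc $\Omega$. Apply Corollary~\ref{cor:tangle} to $H$, with $k$ arcs from the bottom to the top and one arc from the top to the centre of $\Omega$, which it meets orthogonally. Let $t_k$ be the union of these arcs and their images under $r_{1/2}$. The punctured disc $\Omega\sm t_k$ is a splitting of the complement of $t_k$, which is therefore aspherical.

The union of $\Omega$ and the top face of $H$ is a disc in $\partial H$ whose complement contains an end of an arc. Its intersection with the complement of $t_k$ is thus incompressible in $H\sm t_k$. The group of this intersection is the free product of the groups of $\Omega\sm t_k$ and of the punctured top face. It follows that an essential path in the punctured top face, with ends on the diameter, is essential in $H\sm t_k$. By symmetry the same holds in $r_{1/2}(H)$. Lemma~\ref{lem:split}(3) shows that the top end is incompressible, and the same argument applies to the bottom end.
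\end{proof}

For $\varepsilon=\pm1$, the surface $\Psi_{\varepsilon/2}(t_k)$ of~\eqref{eq:spin} gives a tile of slope $0$ by Lemma~\ref{lem:band}. It consists of annuli and one M\"obius band, and we call it a \defn{M\"obius tile}.

\begin{theorem}[Non-orientable surfaces in the four-sphere]\label{thm:nonor}
The surface $N_h$ embeds in $S^4$ with aspherical complement for every even $h\geq2$ and for every sufficiently large odd $h$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:resolve}(3), a connected sum with the torus of Theorem~\ref{thm:baykur} replaces $h$ by $h+2$. It is therefore enough to treat $h=2$ and one odd value of $h$.

Draw the Whitehead curve $K\subset V$ as the boundary of a narrow band which follows the core of $V$, makes a quarter turn, and has its two ends clasped. Then $K$ meets the core at the two tips of the clasp. It is invariant under the half-turn $\rho$ of $V$ about the core, and $\rho$ reverses its orientation. As $\rho$ is isotopic to the identity of $V$, the mapping torus of $\rho$ on the pair $(V,K)$ is a Klein bottle in $V\times S^1$. Its complement is a bundle over the circle with fibre $V\sm K$, so it is aspherical and $\partial V\times S^1$ is incompressible in it. By~\eqref{eq:s4} and Lemma~\ref{lem:split}(1), the complement of this Klein bottle in $S^4$ is aspherical.

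For the odd case, consider the sum of $\Gamma(\sigma_1)$ and $\Pi$ without orientation. All its strands have the colour $+$ and we have $a_+=0$, so $d_+$ is the only entry of $w$ which may be non-zero. When $2k$ points are rotated by a half-turn, their discriminant has winding number $\pm k(2k-1)$. As in the proof of Lemma~\ref{lem:adjust}, adding a M\"obius tile thus changes $d_+$ by
\[
\pm\bigl((k+1)(2k+1)-k(2k-1)\bigr)=\pm(4k+1),
\]
and leaves the other entries unchanged. Since $5$ and $9$ are coprime, we can add M\"obius tiles so as to obtain a tile $\Phi$ with $w(\Phi)=0$.

The boundary of each summand of $\Phi$ has an even number of strands. The surface $\Gamma(\sigma_1)^\circ$ is the disjoint union of a punctured annulus and a double cover of a punctured annulus, and the other summands are unions of annuli and M\"obius bands. Hence $\chi(\Phi^\circ)=-3$. Proposition~\ref{prop:close} gives an admissible surface $F\subset S^4$ such that $F^\circ$ is connected and $\chi(F^\circ)$ is odd. It has one singular point, whose link $L(\sigma_1)$ has two components. An orientable surface with two boundary components has even Euler characteristic. Replacing the cone by an orientable filling, given by Theorem~\ref{thm:filling}, we therefore get a closed connected surface of odd Euler characteristic. Its complement is aspherical by Lemma~\ref{lem:resolve}(1).
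\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:cor}]
Theorem~\ref{thm:main} gives all orientable surfaces of large genus. Fix one of them, of genus $g$. By Lemma~\ref{lem:resolve}(3), its connected sums with the surfaces of Theorem~\ref{thm:nonor} give $N_{2g+h}$ for all large $h$.
\end{proof}

\begin{remark}\label{rem:rp2}
Some exceptions are necessary. The normal Euler number of a projective plane in $S^4$ is $\pm2$ (see~\cite{Massey}), so the boundary of a tubular neighbourhood has finite fundamental group. The meridian is then a non-trivial element of finite order in the group of the complement, and the complement is not aspherical.
\end{remark}

The genus of our surfaces depends on the number of commutators in the proof of Proposition~\ref{prop:close}, which we have not estimated. The smallest case that we leave undecided is the following.

\begin{question}\label{q:odd}
Does $N_3$ embed in $S^4$ with aspherical complement?
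\end{question}

\end{document}
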